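# The Equivalence Theorem to All Orders in M/E: On-shell Formulation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The known corrections to the Equivalence Theorem involve Green functions that depend on the gauge and on the parametrization of the scalar fields. We show that at tree level they can all be replaced by on-shell Goldstone boson amplitudes that depend on neither. For any gauge group, number of particles and helicities, an explicit finite combination of these amplitudes gives the massive amplitude to any prescribed order in $M/E$. The combinations converge geometrically in a region that we specify, and finitely many of them determine the amplitude at all energies. In a renormalizable theory the building blocks are amplitudes of the unbroken phase with extra collinear Higgs bosons. This extends a construction previously proved for $\mathcal N=4$ Yang–Mills theory. A second version applies to Effective Chiral Lagrangians and expresses the first correction through form factors of the ungauged theory. We work out $H\to W^+W^-$ and $W^+W^-\to W^+W^-$.

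## 1. Introduction

At energies $E$ well above their mass $M$, longitudinal vector bosons scatter like the Goldstone bosons they have absorbed [1,2]. This Equivalence Theorem has two kinds of corrections. Loops produce a factor $\mathcal C$ for each leg [3]. The remainder $v^\mu=\epsilon_L^\mu-p^\mu/M$ produces power corrections, already at tree level.

Espriu and Matias [4] obtained $\mathcal C$ in the on-shell scheme and computed the tree diagrams with one factor of $v^\mu$. They showed that these diagrams are needed to test the symmetry breaking sector. They also stressed that the separate terms are unphysical. For instance, their Goldstone amplitude for $W^+W^-\to W^+W^-$ changes at order $g^2$ on passing from linear to non-linear variables.

Later work has followed two lines. In the first, the identity behind the theorem was simplified and extended [5]. Its most complete form is that of Cuomo, Vecchi and Wulzer [6], valid to all orders for any gauge group. Exact forms in physical gauges are also known [7]. In all of them the right-hand side is computed in the massive theory, and its terms are not separately physical.

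The second line seeks to build massive amplitudes from massless on-shell ones. Craig, Elvang, Kiermaier and Slatyer [8] proposed to do this with soft scalars in $\mathcal N=4$ Yang–Mills theory. Kiermaier [9] extended the proposal to all orders in the mass, for a reference vector tuned to cancel the soft divergences, and it was proved for that theory in [10]. For the Standard Model and its effective extensions, Balkin et al. [11] treated contact terms and three-point amplitudes. Ni, Wang, Wu and Yu [12] have given matching rules for leading and subleading terms. We know of no closed formula for a general theory or a general reference vector.

We derive such a formula here. Fix a light-like vector $n$ and remove the masses from the momenta by subtracting multiples of $n$. The new momenta $k_i$ add up to $-\Delta n$, with $\Delta=O(M^2)$. Let $T_L$ be the on-shell Goldstone amplitude in which $L$ identical insertions each supply the momentum $\Delta n/L$. Depending on the version, an insertion is a quantum of the Higgs condensate or a power of the gauge coupling. For $W_LW_L\to W_LW_L$, for example, we will find

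$$
\begin{aligned}
A&=T_2+O(M^4)\\
&=T_4-T_2+O(M^6)\\
&=T_6-2T_4+\tfrac12T_2+O(M^8).
\end{aligned}\tag{1.1}
$$

The first line already contains the leading term and the whole first power correction of [4]. Each $T_L$ is independent of the gauge and of the parametrization, and no soft limit is taken. The general formula and its error bound are (3.3.1) and (3.3.4).

The idea that extra Higgs bosons supply the light-like remainder of a massive momentum comes from [11]. Our tools are plane wave solutions of Volkov type [13] and Richardson extrapolation [14]. The results concern tree amplitudes, with an extension to loop integrands. They do not replace $\mathcal C$ in integrated loop amplitudes.

Section 2 defines the $T_L$ and proves their invariance. Section 3 derives the theorem, and section 4 applies it. Section 5 deals with its domain of applicability, and section 6 concludes.

## 2. Gauge Fixing and Ward Identities

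We consider a family of Lagrangians with a parameter $u$, whose physical value is $u_0>0$. Each particle has a mass $m^2(u)=m_0^2+\mu^2u^2$, with $m_0=0$ for the vector bosons. We then let $u$ depend on position,

$$
u(x)=u_0\,e^{-i\omega n\cdot x},\qquad n^2=0. \tag{2.1}
$$

All momenta are incoming, plane waves are $e^{-ip\cdot x}$, and $iA$ is the sum of diagrams. We use two families.

### 2.1 Linear Realization

Take any renormalizable theory of gauge bosons, real scalars and fermions, with vacuum $\phi=v\hat v$ and $\hat v^2=1$. Set $u_0=v$ and multiply each parameter of mass dimension $r$ by $(u/v)^r$. In the Standard Model the potential becomes $\lambda(\Phi^\dagger\Phi-u^2/2)^2$.

Whenever $\Box u=0$, the configuration $\phi=u(x)\hat v$ solves the field equations. Indeed, the potential is homogeneous in $(\phi,u)$, so its gradient vanishes there. The gauge current is proportional to $\hat v\cdot T^a\hat v$, which vanishes because the generators are antisymmetric.

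Expand about this solution. All masses are proportional to $u$, so $m_0=0$ for every particle. Each massive vector $W$ and its Goldstone boson $\pi$ have the quadratic Lagrangian

$$
-\tfrac14(\partial_\mu W_\nu-\partial_\nu W_\mu)^2+\tfrac12(\partial\pi-\mu uW)^2+\mu\pi\,W\cdot\partial u .
$$

We add $-\frac12G^2$, with $G=\partial\cdot W+\mu u\pi$, and integrate by parts:

$$
\mathcal L_2=\tfrac12W_\nu(\Box+\mu^2u^2)W^\nu-\tfrac12\pi(\Box+\mu^2u^2)\pi+2\mu\pi\,W\cdot\partial u. \tag{2.1.1}
$$

For an unbroken generator $\mu=0$ and $\pi$ is absent. We may also add any gauge invariant local operators that are polynomial in $u$ and the fields and at least cubic in the fluctuations.

### 2.2 Non-linear Realization

A chiral Lagrangian has no symmetric point, so here we vary the gauge coupling, $u_0=g$. Ratios such as $g'/g$ are absorbed in the generators. We take

$$
\mathcal L=-\frac1{4u^2}Y_{ab}(\phi)\,\mathcal W^a_{\mu\nu}\mathcal W^{b\,\mu\nu}+\mathcal L'(\mathcal W,\phi,\psi). \tag{2.2.1}
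$$

Both terms are gauge invariant, $Y$ and $\mathcal L'$ do not depend on $u$, and $Y_{ab}=\delta_{ab}$ in the vacuum. The Lagrangian $\mathcal L'$ has no linear term. Its quadratic part is $\frac12\sum_a(\partial\pi_a-\mu_a\mathcal W^a)^2$ plus the free Lagrangians of the physical scalars and fermions. Its other vertices are arbitrary polynomials in the momenta.

This covers the Standard Model with any Higgs mass, in any variables. It also covers the Electroweak Chiral Lagrangian [15], once higher derivatives have been removed from the quadratic part by the usual field redefinitions [16]. The operators with coefficients $a_1$ and $a_8$ in [4] are included in $Y$, at their physical values. Only the vector masses depend on $u$. The physical scalars and fermions have $\mu=0$ and keep their masses.

Put $\mathcal W=uW$. Then

$$
\mathcal W_{\mu\nu}/u=(\partial_\mu-i\omega n_\mu)W_\nu-(\partial_\nu-i\omega n_\nu)W_\mu+u[W_\mu,W_\nu],
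$$

so no negative power of $u$ remains. We choose $G=(\partial+i\omega n)\cdot W+\mu u\pi$. Since $(\partial+i\omega n)\cdot(\partial-i\omega n)=\Box$, integration by parts gives (2.1.1) again. The two families can therefore be treated together.

### 2.3 The Goldstone Amplitudes

Consider $N\ge3$ particles with physical momenta $p_i$, and assume $\eta_i\equiv n\cdot p_i\neq0$. Define

$$
d_i=\frac{\mu_i^2}{2\eta_i},\qquad k_i=p_i-d_iu_0^2\,n,\qquad \Delta=u_0^2\sum_id_i. \tag{2.3.1}
$$

Then $k_i^2=m_{0i}^2$ and $\sum k_i+\Delta n=0$. Unless stated otherwise we assume $\Delta\ne0$. For a set $I$ of legs, $k_I$, $\eta_I$ and $d_I$ denote sums over $I$, and $\bar I$ is the complement.

Helicities are defined with respect to $n$. Transverse polarizations satisfy $e_i\cdot k_i=e_i\cdot n=0$. Helicity zero is given the polarization $i\epsilon_i$, where

$$
\epsilon_i=\frac{p_i}{M_i}-\frac{M_i\,n}{\eta_i}. \tag{2.3.2}
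$$

The factor $i$ absorbs the usual phases of the theorem. Any other spin state is a linear combination of these.

For $L\geq1$, we define $T_L$ as the sum of the tree diagrams of order $u^L$, at $\omega=\Delta/L$. The propagators and external states are those of the theory at $u=0$, the momenta are $k_i$, and each helicity-zero vector is replaced by its Goldstone boson. Momentum is conserved because each $u$ carries $\omega n$.

To prove the invariance of $T_L$ we use the classical action as a generating function for trees [17]. Give each leg a marker $\zeta_i$ with $\zeta_i^2=0$, anticommuting for fermions. Expand every field in modes

$$
(I,j):\qquad u^j\prod_{i\in I}\zeta_ie^{-ik_i\cdot x},
$$

where $I$ is a non-empty proper subset of the legs and $0\le j\le L$. Let $\mathcal S$ be the term of order $u^L$ in the coefficient of $\zeta_1\cdots\zeta_N$ in the gauge invariant Lagrangian. Let $\mathcal S_{GF}$ be the same term in $-\frac12G^2$. Both are independent of $x$, and total derivatives do not contribute to them.

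The modes $(\{i\},0)$ are fixed to be the external wave functions. Their complements, with $|I|=N-1$ and $j=L$, multiply the free field equations and drop out. We call the remaining modes internal, and take generic momenta so that none lies on a pole. The stationarity conditions for $\mathcal S+\mathcal S_{GF}$ determine the internal modes recursively, and the stationary value is $T_L$.

Now vary this stationary point by a gauge transformation whose parameter $\Lambda$ has only internal modes. In (2.2.1) the parameter is $u\Lambda$. Then $\delta\mathcal S=0$, while $\delta G$ equals $\Box\Lambda$ plus terms that increase $I$ or $j$. The internal modes of $\delta G$ are thus arbitrary. Since $G$ has no modes $(\{i\},0)$, stationarity forces the internal modes of $G$ to vanish. The point is therefore stationary for $\mathcal S$ alone, and $\mathcal S_{GF}=0$ there.

Conversely, the same triangular property lets us bring any stationary point of $\mathcal S$ to $G=0$ by a gauge transformation. It then coincides with the point just found. Hence

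$$
T_L=\text{the unique stationary value of }\mathcal S. \tag{2.3.3}
$$

No gauge condition appears in (2.3.3). A local change of fields $\varphi\to\varphi+O(\varphi^2)$ fixes the external modes and acts invertibly on the internal ones, so it also leaves $T_L$ unchanged.

In the linear realization $T_L$ has a direct interpretation. Take $u=\sum_{l=1}^L c_le^{-i\kappa_l\cdot x}$ with generic light-like $\kappa_l$. The coefficient of $c_1\cdots c_L$ is an amplitude $A_0$ of the massless unbroken theory with $L$ extra legs. Each extra leg is the sum of a Higgs boson $\hat v\cdot\phi$ and an insertion of the source $u$ in the dimensionful parameters.

Subtrees that merge only extra legs into one line add up to zero, because $u\hat v$ is an exact solution. The collinear limit is therefore regular, and

$$
T_L=\frac{v^L}{L!}\,A_0\Big(k_1,\dots,k_N;\frac{\Delta n}L,\dots,\frac{\Delta n}L\Big). \tag{2.3.4}
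$$

Along a flat direction of a scale invariant theory there is no source. In the Standard Model it enters only through $\lambda u^2\Phi^\dagger\Phi$. There $T_2$ is $v^2/2$ times the amplitude with two extra Higgs bosons, plus $\lambda v^2$ times the on-shell form factor of $\Phi^\dagger\Phi$.

## 3. The Equivalence Theorem

We first sum the two-point insertions of $u$ on every line of a diagram.

### 3.1 External Lines

The function

$$
\psi_i=\exp\Big(-ik_i\cdot x+\frac{d_iu^2}{2\omega}\Big) \tag{3.1.1}
$$

satisfies $i\partial\psi_i=(k_i+d_iu^2n)\psi_i$. Since $n^2=0$, it also satisfies $(\Box+m_i^2(u))\psi_i=0$. The linearized field equations have the exact solutions $\chi_i(u)\psi_i$, with

$$
\begin{aligned}
&\text{scalar:}&&\chi=1,\\
&\text{fermion:}&&\chi=\Big(1+\frac{\mu u\,\gamma\cdot n}{2\eta}\Big)\chi(0),\\
&\text{helicity }\pm1:&&(W,\pi)=(e,\,0),\\
&\text{helicity }0:&&(W,\pi)=\Big(-\frac{i\mu u\,n}{\eta},\,1\Big).
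\end{aligned}\tag{3.1.2}
$$

Here $\chi(0)$ is the free spinor of momentum $k$. For a fermion with $\mu\neq0$ one uses $(\gamma\cdot k)(\gamma\cdot n)\chi(0)=2\eta\chi(0)$ and $(\gamma\cdot n)^2=0$.

For the vectors, $W\cdot\partial u=0$ in both cases, so the $\pi$ equation holds. The $W$ equation is $(\Box+\mu^2u^2)W+2\mu\pi\,\partial u=0$. It is immediate for helicity $\pm1$. For helicity zero it follows from

$$
(\Box+\mu^2u^2)(u\psi)=-2\omega\eta\,u\psi .
$$

On an external line the denominators are $(k_i+j\omega n)^2-m_{0i}^2=2j\omega\eta_i$, which do not vanish for $j\geq1$. The power series solution with given first term is therefore unique, and $\chi_i\psi_i$ is the sum of all insertions on that line. In particular, the insertions turn a Goldstone boson into the full longitudinal state, $v^\mu$ part included.

### 3.2 Internal Lines

Orient each tree towards leg $N$. The subtree attached to a set $I$ of legs has the form $f(u)\prod_{i\in I}\psi_i$, and $i\partial$ acts on $f$ as

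$$
P_I=k_I+(d_Iu^2+\omega\theta)\,n,\qquad \theta=u\frac{\partial}{\partial u}.
$$

The denominator of an internal line with mass $m^2=m_0^2+\mu^2u^2$ becomes the operator

$$
\mathcal D=P_I^2-m^2(u)=D+\alpha\frac{u^2}{u_0^2}+\beta\,\frac{\omega\theta}{\Delta}, \tag{3.2.1}
$$

where

$$
D=k_I^2-m_0^2,\qquad \alpha=(2\eta_Id_I-\mu^2)u_0^2,\qquad \beta=2\eta_I\Delta. \tag{3.2.2}
$$

A *channel* is a set $I\subset\{1,\dots,N-1\}$ with $2\le|I|\le N-2$, together with a particle that can be exchanged in it. We assume $D\ne0$ in every channel.

The full propagators are finite sums of products of $\mathcal D^{-1}$ and polynomials in $u$, $\omega$ and $P_I$. For vectors this is because the mixing term in (2.1.1) turns $\pi$ into $W\propto n$, and turns $W$ into $\pi$ only through $n\cdot W$. Three successive mixings therefore give zero. For fermions,

$$
(\gamma\cdot P_I-m)(\gamma\cdot P_I+m)=\mathcal D+\mu\omega u\,\gamma\cdot n,
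$$

and the expansion in the last term stops at first order.

The sum of all trees is thus $B(u,\omega)\prod_i\psi_i$, where $B=\sum_jB_j(\omega)u^j$. All inverse powers of $\omega$ are contained in the factors $\psi_i$. At $\omega=\Delta/L$ their exponents add up to $Lu^2/2u_0^2$, and the term of order $u^L$ is

$$
T_L=\sum_{j+2m=L}u_0^j\,B_j(\Delta/L)\,\frac{(L/2)^m}{m!}. \tag{3.2.3}
$$

We need three properties of $B$.

*A uniform bound.* Suppose that $0<q<1$ satisfies, in every channel,

$$
\frac{|\alpha|+|\beta|}{q^2}+|\beta|<|D|, \tag{3.2.4}
$$

and set $\rho=|\Delta|(1+q^{-2})$. To compute $B_j$ we may work modulo $u^{j+1}$. On such truncated series use the norm $\|f\|=\sum_l|f_l|(u_0/q)^l$, which obeys $\|fg\|\le\|f\|\,\|g\|$.

If $|\omega|\le\rho/\max(j,1)$, then $\|\omega\theta\|\le\rho$. Hence $\|\mathcal D-D\|$ is at most the left side of (3.2.4). The Neumann series for $\mathcal D^{-1}$ then converges, with a bound independent of $j$. The vertices and the $\chi_i$ are polynomials in $u$, $\omega$ and the $P_I$, so they too are bounded independently of $j$. There are finitely many trees. Therefore $B_j$ is analytic on this disc, and

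$$
u_0^j\,|B_j(\omega)|\le C_0\,q^j\qquad\text{for }|\omega|\le\rho/\max(j,1), \tag{3.2.5}
$$

with $C_0$ independent of $j$.

*The value at $\omega=0$.* At $\omega=0$ and $u=u_0$ we have $P_I=p_I$, the mixing term vanishes, and we recover the ordinary 't Hooft–Feynman rules. The last wave function in (3.1.2) becomes $(i\epsilon,0)+(-ip/M,1)$. The tree level Ward identity [2,6] states that an on-shell amplitude vanishes if one or more legs carry $(-ip/M,1)$ and the others are physical. The physical amplitude is thus

$$
A=\sum_{j\ge0}u_0^j\,B_j(0). \tag{3.2.6}
$$

*The term $B_0$.* At order $u^0$ the only vertices that contain $\omega$ come from a field dependent $Y_{ab}$ in (2.2.1). At this order every vertex of (2.2.1) has zero or two vector fields, so a vector line must join two external transverse vectors. We call a process *exceptional* if $Y_{ab}$ is field dependent and at least two external particles are transverse vectors. In all other cases $B_0$ does not depend on $\omega$.

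### 3.3 Summation

It remains to extrapolate from $\omega=\Delta/L$ to $\omega=0$. Define

$$
S_K=\sum_{0\le r<K/2}\frac{1}{r!}\Big(r-\frac K2\Big)^{r}\,T_{K-2r}. \tag{3.3.1}
$$

Insert (3.2.3). Only terms with $j\le K$ and $j\equiv K \pmod 2$ appear. Fix such a $j\geq1$, and put $h=(K-j)/2$ and $y_m=j/2+m$. The coefficient of $u_0^j$ is

$$
\sum_{m=0}^h\frac{(-1)^{h-m}\,y_m^{\,h}}{m!\,(h-m)!}\,B_j\Big(\frac{\Delta}{2y_m}\Big). \tag{3.3.2}
$$

This is the sum of the residues at $y_0,\dots,y_h$ of

$$
\frac{y^h\,B_j(\Delta/2y)}{(y-y_0)\cdots(y-y_h)}. \tag{3.3.3}
$$

By (3.2.5) the numerator is analytic for

$$
|y|\ge y_*\equiv\frac j2\,\frac{q^2}{1+q^2}.
$$

So (3.3.2) is the integral of (3.3.3) over a large circle minus the integral over $|y|=y_*$, each divided by $2\pi i$. The large circle gives $B_j(0)$. On the small circle $|y|/|y-y_m|\le q^2$ for every $m$. Its contribution, multiplied by $u_0^j$, is therefore at most

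$$
C_0\,q^j\,q^{2h+2}=C_0\,q^{K+2}.
$$

For $j=0$ the term $m=0$ is absent from (3.3.2). Since $m^h/m!=m^{h-1}/(m-1)!$, the remaining nodes and weights are those of $j=2$. These weights add up to one, because the small circle contributes nothing when $B_j$ is constant. A constant $B_0$ is thus reproduced exactly. In the exceptional case the same contour estimate gives an error of at most $C_0q^K$.

The sums $S_K$ and $S_{K-1}$ together contain each $j$ from $0$ to $K$ once. The terms with $j>K$ in (3.2.6) add up to at most $C_0q^{K+1}/(1-q)$. We have proved the following.

**Theorem.** *Let $A$ be a tree amplitude of a theory of section 2.1 or 2.2, with all $\eta_i\ne0$ and $\Delta\neq0$. Suppose that $|\alpha|+2|\beta|<|D|$ in every channel, and choose $q<1$ satisfying (3.2.4). If the process is not exceptional, then for all $K\ge2$*

$$
\big|A-S_K-S_{K-1}\big|\le C_0\Big(K+\frac1{1-q}\Big)q^{K+1}, \tag{3.3.4}
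$$

*with $C_0$ independent of $K$. For an exceptional process the bound holds with $C_0q^{K-1}$ added.*

Let $u_0\to0$ while the momenta approach a point where all $\eta_i$ and $D$ are non-zero. Then $\alpha$ and $\beta$ are $O(u_0^2)$. We can take $q$ proportional to $u_0$, and $C_0$ stays bounded. The right side of (3.3.4) is then $O(M^{K+1})$.

Usually only one parity of $L$ occurs. In the non-linear realization it is the parity of the number of transverse vectors, because the Lagrangian is even under $(u,W)\to(-u,-W)$. In the linear Standard Model it is the parity of the number of external doublet fields. For $W_LW_L\to W_LW_L$ only even $L$ contribute, and $K=3,5,7$ give (1.1).

Equation (3.2.3) has two further consequences. First, under the hypotheses of the theorem,

$$
A=\lim_{m\to\infty}m!\Big[\frac{T_{2m}}{m^m}+\frac{T_{2m+1}}{(m+\frac12)^m}\Big]. \tag{3.3.5}
$$

Indeed, on the right each $u_0^jB_j(\Delta/L)$ has a weight between $0$ and $1$ that tends to $1$. The bound (3.2.5) lets us take the limit term by term.

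Second, suppose that $n$ is tuned so that $\Delta=0$. Treat $\omega$ as a free parameter, and conserve momentum by any continuous on-shell deformation of the $k_i$ at fixed $\eta_i$. The singular exponents in $\prod\psi_i$ now cancel, so $T_L=u_0^LB_L(\omega)$ has a finite soft limit. Whenever $|\alpha|<|D|$ in every channel, the series (3.2.6) converges and gives

$$
A=\sum_{L\ge0}\ \lim_{\omega\to0}T_L. \tag{3.3.6}
$$

This is the formula of [9,10], now established for every theory of section 2.

## 4. Applications of the Equivalence Theorem

### 4.1 $H\to W^+W^-$

We use the linear realization. Let legs 1 and 2 be the longitudinal $W$'s and leg 3 the Higgs boson. From (3.1.2) and $n^2=0$, the function $B$ is proportional to $u$ and independent of $\omega$. So $A=T_1$ exactly.

Let $\kappa=\Delta n$ be the momentum of the extra Higgs boson. The massless amplitude consists of the quartic vertex and two $W$ exchanges:

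$$
A_0=-2\lambda-\frac{g^2}4\Big[\frac{(k_1-\kappa)\cdot(k_2-k_3)}{2k_1\cdot\kappa}+(1\leftrightarrow2)\Big].
$$

Using $(k_1+\kappa)\cdot(k_2-k_3)=0$ and $\eta_3=-\eta_1-\eta_2$, we get

$$
T_1=vA_0=-2\lambda v+\frac{g^2v}2\Big(1+\frac{\eta_1}{\eta_2}+\frac{\eta_2}{\eta_1}\Big). \tag{4.1.1}
$$

With $M=gv/2$ and $M_H^2=2\lambda v^2$, this equals the massive amplitude $gM\,(i\epsilon_1)\cdot(i\epsilon_2)$. Three-point relations of this kind appear in [11,12].

### 4.2 The First Correction in an Effective Chiral Lagrangian

Take (2.2.1) with constant $Y_{ab}$, and let all external particles be longitudinal vectors or scalars. Write

$$
\mathcal L'=\mathcal L_0+\mathcal W^a\cdot J^a+O(\mathcal W^2).
$$

The $J^a$ are the conserved currents of the ungauged theory $\mathcal L_0$. Let $F^a_I=\langle0|J^a(0)|I\rangle$ be their tree form factors, with the particles of $I$ on shell at the momenta $k_i$.

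By (2.3.3) we may drop the term $\mu u\pi$ from $G$. A diagram of order $u^2$ then has exactly one vector line, which joins two currents. Its denominator is

$$
(k_I+\Delta n/2)^2=\tfrac12(k_I^2+k_{\bar I}^2).
$$

The theorem with $K=3$ gives

$$
A=g^2\sum_{a}\sum_I\frac{F^a_I\cdot F^a_{\bar I}}{k_I^2+k_{\bar I}^2}+O(g^4), \tag{4.2.1}
$$

where $I$ runs over all non-empty proper subsets of the legs. This holds for any number of particles and any number of derivatives in $\mathcal L'$. Only on-shell matrix elements of the ungauged theory appear. The leading Goldstone amplitude comes from the terms in which $I$ or $\bar I$ is a single particle.

### 4.3 $W^+W^-\to W^+W^-$

We check (4.2.1) in the Standard Model with arbitrary $M_H$. Legs 1, 2 are the incoming $W^+$, $W^-$ and legs 3, 4 the outgoing $W^+$, $W^-$.

A $\pi^+\pi^-$ pair couples to $W^3$ with strength $g/2$ and to $B$ with strength $g'/2$. To order $g^2$, the terms with $|I|=2$ give

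$$
-\frac{g^2+g'^2}{4}\Big(\frac{2s+t}t+\frac{2t+s}s\Big)=-\frac{g^2}{2c_w^2}\,\frac{s^2+t^2+st}{st}. \tag{4.3.1}
$$

The terms with $|I|=1,3$ involve the axial current $-\frac12(\sigma\partial\pi-\pi\partial\sigma)$, where $\sigma=v+H$. The one-particle form factor is $F_i=i\mu k_i$, with $\mu=v/2$. A neutral pair $(lm)$ with $s_{lm}=(k_l+k_m)^2$ sources the Higgs field $H=-vR(s_{lm})$, where

$$
R(s)=\frac{M_H^2}{v^2(M_H^2-s)}.
$$

The current equals $\pi\,\partial H$ plus a gradient, and conservation fixes the gradient term. For the three particles other than $i$, with total momentum $P=-k_i-\Delta n$, this gives

$$
F_{\bar\imath}=-i\mu\Big(V_i-P\,\frac{P\cdot V_i}{P^2}\Big),\qquad V_i=-2\sum R(s_{lm})\,(k_l+k_m). \tag{4.3.2}
$$

The sum is over the two pairings $(ii'|lm)$, namely $(12|34)$ and $(13|24)$, and $i'$ denotes the partner of $i$.

Put $\Delta_i=M^2/2\eta_i$. Since $P^2=2\Delta\eta_i$, leg $i$ contributes to (4.2.1)

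$$
\frac{\Delta_i}{\Delta}\,(k_i-\Delta n)\cdot V_i=\frac{\Delta_i}\Delta\sum R(s_{lm})\,(s_{ii'}-2\Delta\eta_{i'}).
$$

Let $\hat s$ be the physical invariant of a pairing, so that $s_{ii'}=\hat s-2(\Delta_i+\Delta_{i'})(\eta_i+\eta_{i'})$. We expand to first order in $M^2$ and add the four legs. The terms with $R'$ cancel, and each pairing gives

$$
R(\hat s)\Big[\hat s-4M^2-2M^2\sum_i\frac{\eta_{i'}}{\eta_i}\Big]. \tag{4.3.3}
$$

To compare with [4] we pass to centre of mass helicities. This replaces $n$ in (2.3.2) by a light-like vector $n_i$ directed opposite to particle $i$. It changes $M\epsilon_i$ by

$$
w_i=M^2\Big(\frac n{\eta_i}-\frac{n_i}{n_i\cdot p_i}\Big)=c_iM\epsilon_i+Me_i,
$$

where $c_i=O(g^2)$ and $e_i$ is a transverse vector of order $g$.

The first piece multiplies the leading amplitude $k_i\cdot V_i$ by $c_i$. The second requires the amplitude with one transverse leg, which to leading order is $T_1=ig\,e_i\cdot F_{\bar\imath}=Me_i\cdot V_i$. Terms with more transverse legs are $O(g^4)$. The total change is thus $\sum_iw_i\cdot V_i+O(g^4)$. It replaces $\eta_{i'}/\eta_i$ in (4.3.3) by $n_i\cdot k_{i'}/n_i\cdot k_i$, and the dependence on $n$ cancels.

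To leading order the new ratio is $0$ in the $s$ channel and $-(s+t)/s$ in the $t$ channel. Hence

$$
A=R(s)\,(s-4M^2)+R(t)\Big(t+4M^2+8M^2\frac ts\Big)-\frac{g^2}{2c_w^2}\,\frac{s^2+t^2+st}{st}+O(g^4). \tag{4.3.4}
$$

This agrees with eq. (4.1.6) of [4]. The terms with an explicit $M^2$ add up to

$$
g^2\,\frac{M_H^2}{s}\,\frac{2M_H^2t-s(s+t)}{(M_H^2-s)(M_H^2-t)},
$$

which was obtained there from the diagrams with an external $v^\mu$.

Setting $R(s)=1/v^2+8a_5s/v^4$ in (4.3.4) reproduces eq. (7.1.5) of [4] with only $a_5$ non-zero. The linear and non-linear descriptions, which needed different Goldstone amplitudes in [4], are here covered by a single calculation.

## 5. Domain of Applicability

### 5.1 Convergence

The condition $|\alpha|+2|\beta|<|D|$ is purely kinematical. For $\beta=0$ it is exactly the condition for each propagator to have a convergent expansion at $u=u_0$.

As an example take $W^+W^-\to W^+W^-$ in the non-linear realization. In the centre of mass frame, let the spatial part of $n$ be normal to the scattering plane. Then $\beta=0$. For a vector of mass $M_V$ one finds

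$$
(D,\alpha)=(s-4M^2,\;4M^2-M_V^2)\ \text{ in the $s$ channel},\qquad (D,\alpha)=(t,\,-M_V^2)\ \text{ in the $t$ channel}.
$$

The conditions become

$$
s>8M^2,\qquad -t>M_Z^2,\qquad |s-4M^2-M_H^2|>4M^2. \tag{5.1.1}
$$

The last is needed only if there is a Higgs boson. In this region (3.3.6) converges. By continuity, (3.3.4) holds for a generic small tilt of $n$, which makes $\Delta\neq0$.

### 5.2 Arbitrary Energies

Near threshold, or in the forward direction, the sums may diverge. The amplitude is nevertheless determined by finitely many $T_L$.

Choose a complex vector $e$, not proportional to $n$, with $e^2=e\cdot n=0$. Put $\hat e_i=e-(e\cdot k_i/\eta_i)\,n$. For generic momenta there is a number $c$ with $c(\hat e_1-\hat e_2)=\Delta n$. Replace $u_0$ by $zu_0$ and set

$$
k_1(z)=k_1+c(1-z^2)\hat e_1,\qquad k_2(z)=k_2-c(1-z^2)\hat e_2, \tag{5.2.1}
$$

leaving the other $k_i$ fixed. This preserves $k_i^2$ and $\eta_i$, and gives $\sum k_i(z)=-z^2\Delta n$. We thus have a family of on-shell processes with amplitude $A(z)$, the physical one being at $z=1$.

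The wave functions can be chosen polynomial in $z$. For transverse vectors take the form of $\hat e_i$, and for spinors take $(\gamma\cdot k+m_0)$ times a constant spinor. Let $Q(z)$ be the product of the massive propagator denominators over all channels. Then $Q(z)A(z)$ is a polynomial, and an upper bound $K_0$ on its degree can be read from the vertices.

For generic momenta $Q(0)\ne0$. The derivation in section 3 holds for complex momenta, so with $K=K_0+2$ we have $A(z)=S_K(z)+S_{K-1}(z)+O(z^{K_0+1})$. Therefore

$$
A=\frac1{Q(1)}\sum_{l=0}^{K_0}\,[z^l]\Big\{Q(z)\big(S_K(z)+S_{K-1}(z)\big)\Big\}, \tag{5.2.2}
$$

where $[z^l]$ denotes the Taylor coefficient at $z=0$. This formula has no remainder and assumes no inequality between energies and masses.

### 5.3 Loops

Consider a loop graph without tadpoles or self-energies on its external legs. Cut lines until it becomes a tree. Treat each cut line as two extra legs with momenta $\pm\ell$ and $d=0$, one of which carries the propagator. The ghost Lagrangian is polynomial in $u$, with kinetic operator $\Box+\mu^2u^2$.

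Equations (3.2.3) and (3.2.5) then hold for the integrand at fixed generic $\ell$, with (3.2.4) imposed on every internal line. The summation of section 3.3 and the formula (5.2.2) therefore reconstruct the massive integrand graph by graph, with the wave functions (3.1.2). The weaker, exceptional form of the bound always applies.

We make no corresponding claim for the integrated $T_L$. The bound is not uniform in $\ell$, and loop amplitudes contain logarithms of $M$. One must reconstruct the integrand before integrating, and supply the factors for the external legs as in [4,6].

## 6. Conclusions

The power corrections to the Equivalence Theorem can be written, at tree level, entirely in terms of on-shell Goldstone amplitudes. Each of these is independent of the gauge and of the parametrization. They enter with the rational weights (3.3.1), which are the same for every theory and process considered here. The sums converge geometrically under an explicit kinematical condition, and (5.2.2) gives the exact amplitude outside that region.

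In the linear realization this yields the massive tree amplitudes of any renormalizable gauge theory from its unbroken phase, with no tuning of the reference vector. In an Effective Chiral Lagrangian it reduces the first correction to the sum of current form factors (4.2.1). Whether the logarithms of integrated loop amplitudes admit a similar on-shell description remains open.
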